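\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}

\title{A Canonical Polynomial Hales--Jewett Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the unavoidable color patterns in the polynomial Hales--Jewett theorem when the number of colors is unrestricted, for every degree $d$ and every finite alphabet. This extends the canonical Hales--Jewett theorem of Pr\"omel and Voigt, which is the case $d=1$. Every unavoidable pattern is determined by the substructures on at most $d$ vertices, and for graphs there are exactly nine. As an application, we obtain a canonical polynomial van der Waerden theorem in every module. We also find the exact list of patterns in $\Z^k$, generalizing both the canonical Gallai theorem of Deuber, Graham, Pr\"omel, and Voigt and the one-dimensional polynomial theorem of Gir\~ao. The main new step is an inclusion--exclusion argument on duplicated vertices.
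\end{abstract}

\section{Introduction}

Much of polynomial Ramsey theory reduces to finding the following structures. Fix $d\in\N$ and a finite alphabet $\Sigma$ with $|\Sigma|\ge2$. For a finite set $V$ of vertices, the set $C(V)$ of \textbf{cells} is either $V^d$ (the array convention) or the set of nonempty subsets of $V$ of size at most $d$ (the hypergraph convention). Our main theorem holds for both. A \textbf{word} on $V$ is an element of $W(V)=\Sigma^{C(V)}$, and $y|_S$ is the restriction of $y$ to $C(S)$.

\begin{definition}
Let $U$ be a nonempty set, $D\subseteq V$, $f:D\to U$ a surjection, and $a:C(V)\setminus C(D)\to\Sigma$. The \textbf{subspace} with \textbf{shape} $f$ and \textbf{constants} $a$ is the map $\sigma:W(U)\to W(V)$ given by
\[
\sigma(y)(c)=\begin{cases} y(f(c)) & c\in C(D),\\ a(c) & \text{otherwise.}\end{cases}
\]
Its dimension is $|U|$.
\end{definition}

The polynomial Hales--Jewett theorem of Bergelson and Leibman \cite{BL99} gives a monochromatic subspace of any prescribed dimension in every $r$-coloring of $W([N])$, once $N$ is large. If the number of colors is not bounded, one asks instead for a \emph{canonical} theorem in the sense of Erd\H{o}s and Rado \cite{ER}: a minimal list of patterns, one of which must appear on some subspace.

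The linear theorems have had canonical forms for more than forty years. Erd\H{o}s and Graham \cite{EG} found the one for van der Waerden's theorem, and Deuber, Graham, Pr\"omel, and Voigt \cite{DGPV} the one for Gallai's theorem (see also \cite{PR}). For the Hales--Jewett theorem, which is the case $d=1$ above, Pr\"omel and Voigt \cite{PV} showed that each pattern comes from applying one equivalence relation on $\Sigma$ to every coordinate.

Less is known for polynomial patterns. Gir\~ao \cite{Gi} proved that every coloring of $\Z$ has a monochromatic or rainbow polynomial progression, and Fox, Wigderson, and Zhao \cite{FWZ} gave a second proof. To our knowledge, no canonical form was known for the polynomial Hales--Jewett theorem in any degree $d\ge 2$, or for the multidimensional polynomial van der Waerden theorem. We settle both problems. The patterns for the first are as follows.

\begin{definition}\label{def:can}
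A \textbf{canonical system} consists of an equivalence relation $\approx$ on each of $W([1]),\dots,W([d])$ such that:
\begin{enumerate}
\item for $i\le j\le d$ and every subspace $\sigma:W([i])\to W([j])$, we have $y\approx y'$ if and only if $\sigma(y)\approx\sigma(y')$;
\item if $y\approx y'$, then $y|_S\approx y'|_S$ for every nonempty set $S$ of vertices.
\end{enumerate}
By (1), $\approx$ is invariant under permuting vertices, so it is defined on $W(S)$ whenever $1\le|S|\le d$. For words on an arbitrary $V$, we write $y\approx y'$ if $y|_S\approx y'|_S$ for all $S\subseteq V$ with $1\le |S|\le d$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $m\in\N$.
\begin{enumerate}
\item There is an $N$ such that for every coloring $\chi$ of $W([N])$, with any number of colors, there are a subspace $\sigma:W([m])\to W([N])$ and a canonical system $\approx$ with
\[
\chi(\sigma(y))=\chi(\sigma(y'))\iff y\approx y'\qquad\text{for all }y,y'\in W([m]).
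\]
\item If $m\ge d$, then no canonical system can be omitted from \textup{(1)}.
\end{enumerate}
\end{theorem}

The list is finite and does not depend on $m$. When $d=1$ a canonical system is just an equivalence relation on $\Sigma$, and we recover the theorem of Pr\"omel and Voigt.

For $d\ge2$ the patterns no longer act cell by cell. Take $d=2$ and $\Sigma=\{0,1\}$ in the hypergraph convention, so that words are graphs with loops allowed. A subspace blows up each looped vertex to a looped clique and each unlooped vertex to an independent set, and places the result in a fixed background.

\begin{corollary}\label{cor:graphs}
For $N$ large in terms of $m\ge2$, every coloring of the graphs on $[N]$ has an $m$-dimensional subspace on which one of the following nine patterns occurs:
\begin{itemize}
\item all graphs have the same color;
\item for some fixed $E\subseteq\{0,1,2\}$, two graphs have the same color exactly when they have the same loops and, for each $i\in E$, the same edges with $i$ looped endpoints.
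\end{itemize}
All nine are needed.
\end{corollary}

In six of these patterns, whether the color sees an edge depends on the loops at its ends. In arithmetic applications this dependence can be removed.

\begin{corollary}\label{cor:modules}
Let $X$ be a module over a commutative ring $R$, let $(a_i)_{i\in\N}$ be a sequence in $R$, and let $P\subseteq tX[t]$ be finite. For every coloring $\chi$ of $X$ there are $x\in X$, a nonempty finite sum $n=\sum_{i\in D}a_i$, and a subgroup $\Lambda$ of $tX[t]$ such that for all $p,q\in P$,
\[
\chi(x+p(n))=\chi(x+q(n))\iff p-q\in\Lambda .
\]
\end{corollary}

In $\Z^k$, if $n$ is not confined to a given set of finite sums, a separate argument gives the exact list. It applies inside any dense set.

\begin{theorem}\label{thm:lattice}
Let $P\subseteq t\Z^k[t]$ be finite and let $A\subseteq\Z^k$ have positive upper Banach density. For every coloring $\chi$ of $A$ there is a linear subspace $L\subseteq\Q^k$ such that, for infinitely many $n\in\N$, some $x\in\Z^k$ satisfies $\{x+p(n):p\in P\}\subseteq A$ and
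\[
\chi(x+p(n))=\chi(x+q(n))\iff p(n)-q(n)\in L\qquad\text{for all }p,q\in P.
\]
\end{theorem}

Coloring by the cosets of $L$ shows that each of these patterns is needed. For $A=\Z^k$, the case of linear $P$ is the theorem of \cite{DGPV}, and the case $k=1$ is the theorem of \cite{Gi}.

The proof of Theorem \ref{thm:main} begins as in \cite{ER,PV}: we color each subspace by the equivalence relation it inherits, and make this coloring constant. The new difficulty is that a subspace changes all cells inside a vertex set at once, while we need to isolate the cells with one given support. We do this by duplicating vertices and combining several such changes by inclusion--exclusion. Proposition \ref{prop:edge} shows the idea in four moves.

\section{Notation and technical background}

This section fixes terminology and records the partition theorems that we use. The \textbf{support} of a cell is the set of vertices appearing in it.

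\subsection{Ordered subspaces}

If $\sigma$ and $\tau$ are subspaces with shapes $f$ and $g$, then their composition $\tau\sigma$ is a subspace whose shape is the partial map $f\circ g$. When the vertex sets are linearly ordered, we call a shape $f$, and any subspace with that shape, \textbf{ordered} if $\min f^{-1}(u)$ is increasing in $u$. Compositions of ordered subspaces are ordered.

\begin{definition}
A \textbf{homogeneous system of height $J$} consists of an equivalence relation $\sim$ on each of $W([1]),\dots,W([J])$ such that $y\sim y'\iff\sigma(y)\sim\sigma(y')$ for every ordered subspace $\sigma:W([i])\to W([j])$ with $i\le j\le J$.
\end{definition}

We transfer $\sim$ to any linearly ordered set of size at most $J$ by the increasing bijection. Taking a subspace whose shape is the identity on $D$ gives the following.

\begin{observation}\label{obs}
Let $\sim$ be homogeneous of height $J\ge |V|$ and let $\emptyset\ne D\subseteq V$. If $z,z'\in W(V)$ agree outside $C(D)$, then $z\sim z'$ if and only if $z|_D\sim z'|_D$.
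\end{observation}

\subsection{Partition theorems}

We use the polynomial Hales--Jewett theorem in the form given by Walters \cite{Wa}, and the Graham--Rothschild theorem for a one-letter alphabet.

\begin{theorem}[\cite{BL99,Wa}]\label{phj}
For every finite set $Q$ and $r\in\N$ there is an $N$ with the following property. For every $r$-coloring of $Q^{[N]}\times Q^{[N]^2}\times\dots\times Q^{[N]^d}$ there are a point $(a_1,\dots,a_d)$ and a nonempty $\gamma\subseteq[N]$ such that all points obtained by overwriting each $a_s$ on $\gamma^s$ with a constant $q_s\in Q$ have the same color.
\end{theorem}

\begin{theorem}[\cite{GR}]\label{gr}
For all $j\le M$ and $r$ there is an $n$ with the following property. For every $r$-coloring of the ordered shapes from $[n]$ onto $[j]$, there is an ordered shape $g$ from $[n]$ onto $[M]$ such that $f\circ g$ has the same color for all ordered shapes $f$ from $[M]$ onto $[j]$.
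\end{theorem}

Theorem \ref{phj} will be applied through the next lemma.

\begin{lemma}\label{lem:collapse}
Let $U$ and $I$ be disjoint finite sets, with $|I|$ large in terms of $|U|$ and $r$, and let $v$ be a new vertex. Suppose that $\psi$ is an $r$-coloring of $W(U\cup I)$ that depends only on the cells meeting $I$. Then there is a subspace $\tau:W(U\cup\{v\})\to W(U\cup I)$ with $\psi\circ\tau$ constant, whose shape is defined on $U\cup\gamma$ for some nonempty $\gamma\subseteq I$, is the identity on $U$, and sends $\gamma$ to $v$.
\end{lemma}

\begin{proof}
Identify $I$ with $[N]$, put $Q=W(U\cup\{v\})$, and let $\pi$ fix $U$ and send $I$ to $v$. Given a point $(a_1,\dots,a_d)$ as in Theorem \ref{phj}, give each cell $c$ meeting $I$ the letter
\[
a_s(i_1,\dots,i_s)(\pi(c)),
\]
where $i_1<\dots<i_s$ are the vertices of $c$ in $I$. Color the point by the value of $\psi$ on these letters, and apply Theorem \ref{phj}. Overwriting every $a_s$ on $\gamma^s$ with the same $y\in Q$ puts the letter $y(\pi(c))$ on each such cell that lies in $C(U\cup\gamma)$, and leaves the other cells unchanged. The unchanged letters are the constants of $\tau$.
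\end{proof}

\section{A concrete case}\label{sec:graphs}

Here we consider graphs, where both the list of patterns and the main step of the proof can be written out by hand. We start with the list.

\begin{proof}[Proof of Corollary \ref{cor:graphs} from Theorem \ref{thm:main}]
Write a graph on two vertices as $(a,b,e)$, where $a,b$ are the loops and $e$ is the edge. The one-dimensional subspaces of $W([2])$ are the maps $a\mapsto(a,b,e)$, $b\mapsto(a,b,e)$, and $a\mapsto(a,a,a)$. The two-dimensional ones are the identity and the swap.

Let $\approx$ be a canonical system. If $0\approx1$ on one vertex, then the first two kinds of subspace let us change loops freely, and the third gives $(0,0,0)\approx(1,1,1)$. So all graphs are equivalent.

Otherwise, equivalent graphs have the same loops, by condition (2) of Definition \ref{def:can}. It remains to specify the pairs $(a,b)$ for which $(a,b,0)\not\approx(a,b,1)$. Invariance under the swap says that this depends only on $a+b$, so it is described by a set $E\subseteq\{0,1,2\}$. Each of the eight choices satisfies Definition \ref{def:can}, since every one-dimensional subspace changes a loop.
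\end{proof}

Next we show how to extract a single edge from an equivalence between two large graphs.

\begin{proposition}\label{prop:edge}
Let $\sim$ be a homogeneous system on graphs of height at least $|V|+2$. Let $G\sim G'$ be graphs on $V$ and let $u<v$ be vertices. Then $G|_{\{u,v\}}$ is equivalent to the graph on $\{u,v\}$ that takes its loops from $G$ and its edge from $G'$.
\end{proposition}

\begin{proof}
Add twins $u^*<v^*$ of $u$ and $v$ after all of $V$, and blow up $G$ and $G'$ accordingly. Sort the cells into four classes, according to whether they contain neither twin, only $u^*$, only $v^*$, or both. A string of four bits describes the graph that follows $G$ on the classes marked $0$ and $G'$ on those marked $1$.

For each $Q\subseteq\{u^*,v^*\}$, the blow-ups of $G$ and $G'$ on $V\cup Q$ are equivalent. By Observation \ref{obs}, we may therefore flip all the classes inside $V\cup Q$ whenever they carry the same bit. Using $Q=\{u^*,v^*\}$, $\{u^*\}$, $\emptyset$, $\{v^*\}$ in turn gives
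\[
0000\sim1111\sim0011\sim1011\sim0001 .
\]
The first and last graphs differ at most on the edge $u^*v^*$. Now apply Observation \ref{obs} with $D=\{u^*,v^*\}$.
\end{proof}

\section{The general case}

The proof of Theorem \ref{thm:main} has two independent parts. We first find a subspace on which the coloring is homogeneous, and then classify the homogeneous systems.

The first part rests on a polynomial form of the Graham--Rothschild theorem. A theorem of this kind is due to McCutcheon \cite{Mc}. We include a proof of the version we need, choosing blocks in reverse order as in Shelah's argument \cite{Sh}.

\begin{proposition}\label{prop:ramsey}
For all $j\le M$ and $r$ there is an $N$ such that for every $r$-coloring $\psi$ of the ordered subspaces $W([j])\to W([N])$, there is an ordered subspace $\tau:W([M])\to W([N])$ for which $\psi(\tau\sigma)$ is the same for all ordered $\sigma:W([j])\to W([M])$.
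\end{proposition}

\begin{proof}
Our aim is to make the color independent of the constants.

\begin{claim}\label{cl:shape}
Let $n\in\N$ and let $N$ be large in terms of $n,j,r$. Then there is an ordered subspace $\tau':W([n])\to W([N])$ such that, for ordered $\sigma:W([j])\to W([n])$, the color $\psi(\tau'\sigma)$ depends only on the shape of $\sigma$.
\end{claim}

The claim implies the proposition. Indeed, take $n$ from Theorem \ref{gr}. The claim gives a coloring of shapes, and Theorem \ref{gr} gives a shape $g$. We may take $\tau=\tau'\tau''$ for any subspace $\tau''$ of shape $g$.

\begin{proof}[Proof of Claim \ref{cl:shape}]
Split $[N]$ into intervals $I_1<\dots<I_n$, whose sizes are specified below. For $0\le t\le n$ let
\[
V_t=I_1\cup\dots\cup I_t\cup\{v_{t+1},\dots,v_n\},
\]
ordered as listed. For $t\geq1$ put $U_t=V_t\setminus I_t$, so that $V_{t-1}=U_t\cup\{v_t\}$. We choose ordered subspaces $\tau_t:W(V_{t-1})\to W(V_t)$ for $t=n,\dots,1$.

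Suppose that $\tau_n,\dots,\tau_{t+1}$ have been chosen, and write $\psi_t(\sigma)=\psi(\tau_n\cdots\tau_{t+1}\sigma)$. Let $z\in W(V_t)$ and let $\rho:W([j])\to W(U_t)$ be ordered. Extend $\rho$ to a subspace $\rho^z$ of $W(V_t)$ with the same shape, using the letters of $z$ as constants on the cells meeting $I_t$. Color $z$ by the tuple $(\psi_t(\rho^z))_\rho$. The number of colors is bounded in terms of $r$, $j$, and
\[
|U_t|=|I_1|+\dots+|I_{t-1}|+n-t .
\]
We can thus fix $|I_1|,|I_2|,\dots$ in advance, in this order, so that Lemma \ref{lem:collapse} applies at every step. Let $\tau_t$ be the subspace that it gives. Then:
\begin{itemize}
\item[$(*)$] if $\sigma:W([j])\to W(V_{t-1})$ is ordered and $v_t$ is outside the domain of its shape, then $\psi_t(\tau_t\sigma)$ does not depend on the constants of $\sigma$ on cells containing $v_t$.
\end{itemize}
This is because $\tau_t\sigma=\rho^z$, where $\rho$ is the restriction of $\sigma$ to $U_t$ and $z$ lies in the image of $\tau_t$.

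Put $\tau'=\tau_n\cdots\tau_1$. Consider two ordered subspaces $W([j])\to W(V_0)$ with the same shape, whose domain omits $v_t$, and suppose that their constants differ only on cells containing $v_t$. The shape of $\tau_{t-1}\cdots\tau_1$ sends $v_t$, and no other vertex, to $v_t$. So the two subspaces are still related in this way after composing with $\tau_{t-1}\cdots\tau_1$, and by $(*)$ their compositions with $\tau'$ have the same color.

Every cell carrying a constant contains a vertex outside the domain of the shape. Hence any two subspaces of the same shape are joined by a sequence of such changes.
\end{proof}
This completes the proof of the proposition.
\end{proof}

The second part is the general form of Proposition \ref{prop:edge}.

\begin{proposition}\label{prop:local}
Let $\sim$ be a homogeneous system of height $M+d^2$, and let $y,y'\in W(V)$ with $1\le|V|\le M$. The following are equivalent:
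\begin{enumerate}
\item $y\sim y'$;
\item $y|_S\sim y'|_S$ for every nonempty $S\subseteq V$;
\item $y|_S\sim y'|_S$ for every $S\subseteq V$ with $1\le|S|\le d$.
\end{enumerate}
\end{proposition}

\begin{proof}
For now let $V$ be any ordered set of size at most $M+d^2$. For $S\subseteq V$ with $1\le|S|\le d$, let $y^S\in W(S)$ agree with $y'$ on the cells whose support is exactly $S$, and with $y$ on the other cells of $C(S)$. Call $S$ \textbf{free} for $(y,y')$ if $y|_S\sim y^S$. This depends only on $y|_S$ and $y'|_S$. We use two claims.

\begin{claim}\label{cl:switch}
Let $s\ge0$, and suppose that every $S$ with $s<|S|\le d$ is free for $(y,y')$. Then $y$ is equivalent to the word that agrees with $y'$ on the cells with support of size greater than $s$, and with $y$ elsewhere.
\end{claim}

\begin{claim}\label{cl:free}
Let $1\le s\le d+1$. If $|V|\le M+d(s-1)$ and $y\sim y'$, then every $S$ with $s\le|S|\le d$ is free for $(y,y')$.
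\end{claim}

Take $s=0$ in the first claim and $s=1$ in the second. They show that, on at most $M$ vertices, $y\sim y'$ if and only if every set $S$ with $1\le|S|\le d$ is free. Applying this to $(y,y')$ and to its restrictions gives the proposition. It remains to prove the claims.

\begin{proof}[Proof of Claim \ref{cl:switch}]
List the sets $S$ with $s<|S|\le d$ in order of non-increasing size. Starting from $y$, change the cells with support $S$ to their letters in $y'$, one set at a time. When we reach $S$, none of its proper subsets has been treated. So this step changes the restriction to $S$ from $y|_S$ to $y^S$, and changes nothing outside $C(S)$. By Observation \ref{obs}, it preserves the equivalence class.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:free}]
We use downward induction on $s$. The case $s=d+1$ is vacuous. Let $s\le d$. By induction we only need to consider a set $S$ of size $s$.

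Let $S^*$ be an ordered copy of $S$, placed after $V$. For $R\subseteq S$ write $R^*$ for its copy, and put $V_R=V\cup R^*$. Note that $|V_R|\le M+ds\le M+d^2$. The map $\pi:V_R\to V$ that fixes $V$ and sends each copy to its original is an ordered shape. Hence the words $Y_R=y\circ\pi$ and $Y'_R=y'\circ\pi$ on $V_R$ are equivalent. Let $Z_R$ agree with $Y'_R$ on the cells whose support contains $R^*$, and with $Y_R$ elsewhere. We show by induction on $|R|$ that
\begin{equation}\label{eq:twins}
Z_R\sim Y_R .
\end{equation}

For $R=\emptyset$ this says $y'\sim y$. For $R\neq\emptyset$, list the proper subsets $Q\subsetneq R$ in order of non-increasing size. Start from $Z_R$, and at step $Q$ change the cells whose support meets $R^*$ in exactly $Q^*$ to their letters in $Y'_R$. No proper subset of $Q$ has been treated yet. So this step changes the restriction to $V_Q$ from $Y_Q$ to $Z_Q$, and changes nothing outside $C(V_Q)$. By \eqref{eq:twins} for $Q$ and Observation \ref{obs}, it preserves the equivalence class. The process ends at $Y'_R$. Thus $Z_R\sim Y'_R\sim Y_R$, proving \eqref{eq:twins}.

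Now apply the case $s+1$ of the claim to the equivalent pair $(Y_S,Z_S)$. Every subset of $V_S$ of size between $s+1$ and $d$ is free for this pair. By Claim \ref{cl:switch} we have $Y_S\sim Z$, where $Z$ agrees with $Z_S$ on the cells with support of size greater than $s$, and with $Y_S$ elsewhere. Therefore $Z\sim Z_S$.

If $Z$ and $Z_S$ differ on a cell, then its support contains $S^*$ and has size at most $s$, so it equals $S^*$. Observation \ref{obs} gives $Z|_{S^*}\sim Z_S|_{S^*}$. These two words are the copies of $y|_S$ and $y^S$, so $S$ is free.
\end{proof}
Both claims are proved, and the proposition follows.
\end{proof}

We can now combine the two parts.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For (1), put $M=\max(m,2d)$ and $J=M+d^2$. Color each ordered subspace $\sigma:W([j])\to W([N])$ by the equivalence relation $\chi(\sigma(y))=\chi(\sigma(y'))$ on $W([j])$. The number of such relations does not depend on $N$ or $\chi$. Apply Proposition \ref{prop:ramsey} once for each $j\le J$, each time inside the subspace already found. We obtain an ordered $\tau:W([J])\to W([N])$ such that, for each $j\le J$, all subspaces $\tau\sigma$ with $\sigma:W([j])\to W([J])$ ordered induce the same relation $\sim$. Since ordered subspaces compose, $\sim$ is a homogeneous system of height $J$.

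We check that $\sim$ is invariant under each permutation $\pi$ of $[j]$, for $j\le d$. Define $f:[2j]\to[j]$ by $f(i)=i$ and $f(j+i)=\pi(i)$. This is an ordered shape, so $y\sim y'$ implies $y\circ f\sim y'\circ f$. Restricting to the last $j$ vertices by Proposition \ref{prop:local} gives $y\circ\pi\sim y'\circ\pi$. The converse follows by using $\pi^{-1}$.

Every subspace is an ordered subspace composed with a permutation of the vertices. So the relations $\sim$ on $W([1]),\dots,W([d])$ satisfy condition (1) of Definition \ref{def:can}. By Proposition \ref{prop:local} they also satisfy condition (2), and the resulting canonical system agrees with $\sim$ on $W([m])$. Composing $\tau$ with any ordered subspace $W([m])\to W([J])$ proves (1).

For (2), fix a canonical system $\approx$ and a subspace $\sigma:W(U)\to W(V)$ with shape $f:D\to U$. Let $S\subseteq V$ with $1\le|S|\le d$. If $S\cap D=\emptyset$, then $\sigma(y)|_S$ does not depend on $y$. Otherwise put $T=f(S\cap D)$. Then $\sigma(y)|_S$ is the image of $y|_T$ under a fixed subspace $W(T)\to W(S)$, so
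\[
\sigma(y)|_S\approx\sigma(y')|_S\iff y|_T\approx y'|_T .
\]
Every $T\subseteq U$ with $1\le|T|\le d$ arises in this way. It follows that
\begin{equation}\label{eq:stable}
\sigma(y)\approx\sigma(y')\iff y\approx y' .
\end{equation}
Thus, for every $N$, coloring $W([N])$ by $\approx$-classes induces $\approx$ on every $m$-dimensional subspace. If $m\ge d$, then \eqref{eq:stable} also shows that the relation on $W([m])$ determines those on $W([1]),\dots,W([d])$. So no other canonical system induces the same pattern.
\end{proof}

\section{Polynomial configurations}

We turn to the two arithmetic statements. For the first, we remove the dependence on context by starting from a word in which every context appears.

\begin{proof}[Proof of Corollary \ref{cor:modules}]
We may assume that $0\in P$ and $|P|\ge2$. Let $d$ be the largest degree in $P$, and use the hypergraph convention. Put $\Delta=P-P$, and let $B_\ell$ be the set of sums of $\ell$ elements of $\Delta$, with $B_0=\{0\}$. Choose $\kappa\ge1$ such that, for every $G\subseteq\Delta$, each element of $\Delta\cap\langle G\rangle$ is a sum of at most $\kappa$ elements of $G\cup(-G)$. Set
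\[
\ell_0=(|\Delta|+1)(\kappa+2),\qquad \Sigma=B_{\ell_0+1},\qquad m=d\,|W([d])| .
\]
For a word $w$, let $w+p$ be the result of adding $p$ to every letter.

For $p=\sum_{s=1}^d t^su_s$ and a cell $S$, let $p_S=\sum_s\sum a_{i_1}\cdots a_{i_s}u_s$, where the inner sum is over tuples with $\{i_1,\dots,i_s\}=S$. This is additive in $p$, and $\sum_{S\in C(D)}p_S=p(\sum_{i\in D}a_i)$. Define $\Phi:W([N])\to X$ by $\Phi(z)=\sum_S z(S)_S$. Apply Theorem \ref{thm:main} to $\chi\circ\Phi$, obtaining $\sigma$ and $\approx$. Let $D$ be the domain of the shape of $\sigma$, and let $n=\sum_{i\in D}a_i$. Whenever $b$ and $b+p$ lie in $W([m])$, we have
\begin{equation}\label{eq:shift}
\Phi(\sigma(b+p))=\Phi(\sigma(b))+p(n).
\end{equation}

For $0\le\ell\le\ell_0$, let $G_\ell$ be the set of $p\in\Delta$ such that $w\approx w+p$ for every word $w$ on $[d]$ with letters in $B_\ell$. These sets decrease with $\ell$. So there is an $\ell\le\ell_0-\kappa-2$ with $G_\ell=G_{\ell+\kappa+2}$. Call this set $G$, and let $\Lambda=\langle G\rangle$.

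We have $\Lambda\cap\Delta=G$. Indeed, let $p\in\Lambda\cap\Delta$ and let $w$ have letters in $B_\ell$. We can pass from $w$ to $w+p$ by adding or subtracting at most $\kappa$ elements of $G$. All letters stay in $B_{\ell+\kappa}$, so each step preserves the $\approx$-class.

Choose $b\in W([m])$ with letters in $B_{\ell+1}$ such that every word on $[d]$ with letters in $B_{\ell+1}$ occurs as a restriction of $b$. For $p,q\in P$, we have $b+p\approx b+q$ if and only if $w+p\approx w+q$ for all these words $w$. This condition holds if $p-q\in G_{\ell+2}$, since $w+q$ has letters in $B_{\ell+2}$. Conversely, it implies $p-q\in G_\ell$, since we may take $w=w'-q$ for any $w'$ with letters in $B_\ell$. So it is equivalent to $p-q\in\Lambda$. By \eqref{eq:shift}, the point $x=\Phi(\sigma(b))$ is as required.
\end{proof}

For Theorem \ref{thm:lattice} we start from a density theorem, as in \cite{EG,FWZ}. Unwanted coincidences of colors are ruled out by the spectral argument that Furstenberg used for polynomial recurrence \cite{Fu}. We need the following result.

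\begin{theorem}[\cite{BL96}]\label{bl}
Let $(T^u)_{u\in\Z^k}$ be a measure preserving action on a probability space $(\Omega,\mu)$, let $\mu(E)>0$, and let $P\subseteq t\Z^k[t]$ be finite. Then
\[
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\mu\Big(\bigcap_{p\in P}T^{-p(n)}E\Big)>0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:lattice}]
Call a linear subspace $L\subseteq\Q^k$ \textbf{good} if there are $\delta>0$, cubes $Q_i\subseteq\Z^k$ with side lengths tending to infinity, and sets $B_i\subseteq A\cap Q_i$ with $|B_i|\ge\delta|Q_i|$, such that any two points of $B_i$ whose difference lies in $L$ have the same color. The zero subspace is good. Fix a good $L$ of largest dimension, together with its sets $B_i$ and $Q_i$.

For $u\in\Z^k$, let $E_i(u)$ be the set of $x\in B_i$ with $x+u\in B_i$ and $\chi(x)=\chi(x+u)$. After passing to a subsequence, all the limits
\[
\alpha(n)=\lim_i\frac{|\{x\in Q_i: x+p(n)\in B_i\text{ for all }p\in P\}|}{|Q_i|},
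\qquad
\varphi(u)=\lim_i\frac{|E_i(u)|}{|Q_i|}
\]
exist. Average the point masses at the sets $B_i-x$ over $x\in Q_i$, and take a weak-$*$ limit point. This is a shift-invariant probability measure on $\{0,1\}^{\Z^k}$. Applying Theorem \ref{bl} to the event that $0$ belongs to the set shows that $\liminf_N\frac1N\sum_{n\le N}\alpha(n)>0$.

The function $u\mapsto|E_i(u)|$ is the sum of the autocorrelations of the color classes in $B_i$. So $\varphi$ is positive definite, and $\varphi(u)=\int e(\theta\cdot u)\,d\nu(\theta)$ for a finite positive measure $\nu$ on $\mathbb{T}^k$, where $e(x)=e^{2\pi ix}$. For a subgroup $\Gamma\le\Z^k$, write $\Gamma^\perp\subseteq\mathbb{T}^k$ for its annihilator.

\begin{claim}\label{cl:good}
If $\nu(\Gamma^\perp)>0$, then the rational span $\Q\Gamma$ is good.
\end{claim}

We first deduce the theorem from the claim. Put $\Lambda=L\cap\Z^k$. Suppose that $\lambda\in\Lambda$ and that $x$ and $x+\lambda$ both lie in $E_i(u)$. Then $x$, $x+\lambda$, and $x+\lambda+u$ all have the same color, so $x\in E_i(u+\lambda)$. For a finite nonempty $F\subseteq\Lambda$, the Cauchy--Schwarz inequality applied to $\sum_{\lambda\in F}1_{E_i(u)-\lambda}$ therefore gives
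\[
\frac1{|F|^2}\sum_{\lambda,\lambda'\in F}|E_i(u+\lambda-\lambda')|\ge\frac{|E_i(u)|^2}{|Q_i-F|}.
\]
Divide by $|Q_i|$, let $i\to\infty$, and then let $F$ run through a F{\o}lner sequence in $\Lambda$. We obtain
\begin{equation}\label{eq:cs}
\varphi(u)^2\le\int_{\Lambda^\perp}e(\theta\cdot u)\,d\nu(\theta).
\end{equation}

Suppose that $r\in P-P$ has a coefficient $v\notin L$. By Claim \ref{cl:good} and the maximality of $L$, we have $\nu((\Lambda+\Z hv)^\perp)=0$ for every $h\in\N$. So $\theta\cdot v$ is irrational for $\nu$-almost every $\theta\in\Lambda^\perp$. For these $\theta$, Weyl's equidistribution theorem gives $\frac1N\sum_{n\le N}e(\theta\cdot r(n))\to0$. By \eqref{eq:cs}, dominated convergence, and Cauchy--Schwarz,
\[
\frac1N\sum_{n\le N}\varphi(r(n))\longrightarrow0 .
\]

It follows that $\alpha(n)>\sum\varphi(p(n)-q(n))$ for infinitely many $n$, where the sum is over the pairs $p,q\in P$ with $p-q\notin L[t]$. For such an $n$ and large $i$, there is an $x$ with $x+p(n)\in B_i$ for all $p\in P$, and with $\chi(x+p(n))\ne\chi(x+q(n))$ for all these pairs. The other pairs have equal colors by the choice of $B_i$. Finally, for all large $n$ we have $p(n)-q(n)\in L$ if and only if $p-q\in L[t]$. This gives the theorem.

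\begin{proof}[Proof of Claim \ref{cl:good}]
Let $\eta=\nu(\Gamma^\perp)$ and let $s$ be the rank of $\Gamma$. For large $H\in\N$ put $F=\Gamma\cap[-H,H]^k$. Then $|F|\ge cH^s$ for some $c=c(\Gamma)>0$, and
\[
\sum_{u,u'\in F}\varphi(u-u')=\int\Big|\sum_{u\in F}e(\theta\cdot u)\Big|^2d\nu(\theta)\ge\eta|F|^2 .
\]
So for large $i$ there are at least $\frac\eta2|F|^2|Q_i|$ triples $(y,u,u')\in\Z^k\times F^2$ such that $y+u$ and $y+u'$ lie in $B_i$ and have the same color. Each such $y$ lies in $Q_i+[-H,H]^k$, which for large $i$ is covered by at most $2|Q_i|/H^k$ cubes of side $H$. One of these cubes contains $y$ for at least $\frac\eta4|F|^2H^k$ of the triples. Let $Q$ be the concentric cube of side $3H$.

A pair $(y+u,y+u')$ comes from at most $|F|$ triples. Hence $A\cap Q$ contains at least $\frac\eta4|F|H^k$ ordered pairs of points with the same color and with difference in $\Q\Gamma$. In each coset of $\Q\Gamma$, keep only the points of $A\cap Q$ that have one most frequent color, and call the resulting set $B$. A coset meets $Q$ in at most $(3H)^s$ points, so the number of pairs above is at most $(3H)^s|B|$. Thus
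\[
|B|\ge\frac{\eta c}{4\cdot3^{s+k}}\,|Q| .
\]
Since $H$ can be arbitrarily large, $\Q\Gamma$ is good.
\end{proof}
With the claim proved, the proof of the theorem is complete.
\end{proof}

\section{Open problems}

Theorem \ref{thm:main} concerns colorings of words. For $d=1$, Pr\"omel and Voigt \cite{PV} also canonized colorings of subspaces of a fixed dimension. The corresponding problem for $d\ge2$ is a natural next step.

\begin{question}
What are the unavoidable patterns for colorings of the one-dimensional subspaces of $W([N])$ when $d\ge2$?
\end{question}

Theorem \ref{thm:lattice} shows that in $\Z^k$ the subgroup in Corollary \ref{cor:modules} can be taken to come from a linear subspace, once $n$ is unrestricted. Its proof uses Weyl's theorem, which takes a different form in positive characteristic because of additive polynomials such as $t^p$.

\begin{question}
Let $R=\mathbb{F}_p[z]$ and $X=R^k$, and allow $n$ to be any nonzero element of $R$. Which subgroups $\Lambda$ are needed in Corollary \ref{cor:modules}?
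\end{question}

\end{document}
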